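\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathbb O}
\newcommand{\HH}{\mathbb H}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cyc}{\mathfrak S}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nuc}{\operatorname{Nuc}}
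\newcommand{\bn}{\bar\nabla}
\newcommand{\XX}{\mathcal X}

\begin{document}

\title[Flat connections with skew torsion via Malcev algebras]{Flat connections with skew torsion via Malcev algebras and the classification of generalized Hessian Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study flat connections whose torsion is totally skew-symmetric with respect to a pseudo-Riemannian metric satisfying the Codazzi equation. With constant torsion, this is the geometry from which Lu, Bai and Guo derived their Manin triples of post-Lie algebras. With a parallel metric, it is the geometry of absolute parallelisms of Cartan and Schouten, which Wolf classified under a reductivity hypothesis. We prove that the torsion is always a quadratic Malcev algebra. For parallel metrics this gives, in every signature and without reductivity, a bijection between complete simply connected structures and real quadratic Malcev algebras. Lie groups and seven-spheres account for all such structures of index at most two and for all parallelisms of closed manifolds, while new spaces appear from index three on. For a complete Riemannian metric, not assumed parallel, the universal cover is a product of a Hessian domain, a compact Lie group and seven-spheres. As a consequence we classify generalized Hessian Lie groups in terms of Hessian Lie groups and Rota-Baxter operators on compact Lie algebras, and show that constancy of their torsion follows from the other axioms.
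\end{abstract}

\subjclass[2020]{53C05, 53C50, 17D10, 17D25, 17B38, 22E60}
\keywords{Absolute parallelism, skew torsion, Malcev algebra, Hessian Lie group, post-Lie algebra, Rota-Baxter operator}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the possible torsion tensors in generalized pseudo-Hessian geometry, with no constancy assumption, and uses the answer to classify absolute parallelisms in arbitrary signature and generalized Hessian Lie groups.

\subsection{Flat connections with skew torsion}
Let $\nabla$ be a connection with torsion $T$ on a pseudo-Riemannian manifold $(M,g)$. We consider the conditions
\begin{equation}\label{eq:three}
\nabla \text{ is flat},\qquad \nabla g \text{ is totally symmetric},\qquad g(T(-,-),-) \text{ is a $3$-form}.
\end{equation}
Three theories arise as special cases.
\begin{enumerate}
\item The case $T=0$ is Hessian geometry \cite{Sh,SY}. Its left-invariant version is governed by pre-Lie algebras.
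\item The case $\nabla T=0$ was introduced on Lie groups by Lu, Bai and Guo \cite{LBG}, under the name of generalized (pseudo-)Hessian Lie groups. Here post-Lie algebras replace pre-Lie algebras. The last two conditions in \eqref{eq:three} become the invariance conditions on which their bialgebra theory is built.
\item The case $\nabla g=0$ is the theory of absolute parallelisms consistent with a metric, begun by Cartan and Schouten \cite{CS} in 1926.
\end{enumerate}

\subsection{The classification problem}
Cartan and Schouten found that the complete simply connected irreducible Riemannian examples in (c) are the line, the compact simple Lie groups and the sphere $S^7$. Later proofs were given in \cite{DN,W,AF}. Wolf \cite{W} treated indefinite metrics in 1972, assuming that the parallelism is of reductive type. Besides Lie groups he found three quadrics, namely $S^7$ and its split and complex forms. Cahen and Parker \cite{CP} removed the reductivity assumption in Lorentzian signature. To our knowledge the problem has remained open in general signature.

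In case (b), the examples with nonzero torsion in \cite{LBG} come from bi-invariant metrics and from Rota-Baxter operators. No classification is given there, and constancy of the torsion is imposed in order to obtain a post-Lie algebra. Thus there are two questions. Which torsion tensors does \eqref{eq:three} allow? And which manifolds and Lie groups carry them?

\subsection{The approach via Malcev algebras}
Malcev algebras are the tangent algebras of analytic Moufang loops \cite{Ku71}. They include all Lie algebras, as well as the imaginary octonions $\OO_0$ under the commutator.

\subsubsection{The torsion algebra}
Under \eqref{eq:three} alone, each tangent space with the bracket $-T$ and the form $g$ is a quadratic Malcev algebra, whose isomorphism class does not depend on the point (Theorem~\ref{t:malcev}). This answers the first question, since every quadratic Malcev algebra occurs.

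\subsubsection{Absolute parallelisms in arbitrary signature}
When $\nabla g=0$, the torsion algebra is a complete invariant (Theorem~\ref{t:main}). The result extends Lie's third theorem for bi-invariant metrics, as in the following diagram of isomorphism classes.
\[
\begin{array}{ccc}
\text{quadratic Lie algebras}&\longleftrightarrow&
\begin{array}{c}\text{simply connected Lie groups}\\ \text{with a bi-invariant metric}\end{array}\\
\cap&&\cap\\
\text{quadratic Malcev algebras}&\longleftrightarrow&
\begin{array}{c}\text{complete simply connected manifolds}\\ \text{with a consistent absolute parallelism}\end{array}
\end{array}
\]
It follows that Lie groups and Wolf's three quadrics do not exhaust the list. There is a further example of signature $(7,3)$, and there are continuous families in higher index (Examples~\ref{e:73} and~\ref{e:nil}). On the other hand, Lie groups and round seven-spheres do suffice in index at most two (Theorem~\ref{t:index}), and for parallelisms of closed manifolds in any signature (Theorem~\ref{t:closed}).

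\subsubsection{Generalized Hessian manifolds and Lie groups}
When $\nabla T=0$, the metric is locally the sum of a bi-invariant metric on a Lie group and a Hessian on its abelianization (Theorem~\ref{t:const}). When $g$ is Riemannian and complete, no assumption on $\nabla T$ or $\nabla g$ is needed: the universal cover is
\[
(\text{convex Hessian domain})\times(\text{compact Lie group})\times S^7\times\cdots\times S^7
\]
(Theorem~\ref{t:split}). This contains the theorem of Cartan and Schouten. It leads to the classification of generalized Hessian Lie groups (Theorem~\ref{t:group}).

\subsubsection{Earlier ideas and scope}
The derivations $D(x,y)$ used below, and the Lie algebra built from them, come from the work of Sagle \cite{Sa} and Yamaguti \cite{Ya}. Loos \cite{Lo} attached a Lie triple system to a Malcev algebra, and it is classical that translations in a Moufang loop define a parallelism. Thus the passage from algebra to geometry has precedents; the main new point is that \eqref{eq:three} forces the Malcev identity. For $\nabla g=0$, the formula for the derivative of the torsion and the connection $\bn$ of Section~\ref{s:tor} appear in \cite{AF}. The induction in Theorem~\ref{t:index} follows the method of double extensions \cite{MR,AB}. The use of Myers' theorem in Theorem~\ref{t:split} imitates the standard argument for elliptic affine spheres.

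We do not list all quadratic Malcev algebras, a task that includes listing all quadratic Lie algebras. For indefinite metrics with both $\nabla g\ne0$ and $\nabla T\ne0$, we determine the torsion algebra but do not classify the structures. Example~\ref{e:sl2} shows that these can depend on an arbitrary function.

\subsection{Outline of the paper}
Section~\ref{s:tor} gives a criterion for the Malcev identity (Proposition~\ref{p:crit}) and verifies it for the torsion. Section~\ref{s:cs} treats parallel metrics: first the correspondence, then the new examples, then small index and closed manifolds. Section~\ref{s:hess} treats constant torsion, complete Riemannian metrics and Lie groups, and ends with the consequences for post-Lie algebras (Corollary~\ref{c:post}).

\smallskip\noindent
{\bf Notations.} Algebras are real and finite-dimensional, and manifolds are smooth and connected. The index of a form of signature $(p,q)$ is $\min(p,q)$. As in \cite{LBG}, the bracket $[-,-]$ of tangent vectors denotes $-T$. The Lie bracket of vector fields is $\{-,-\}$. For endomorphisms, $[A,B]$ is the commutator. An endomorphism $A$ acts on a multilinear form $\alpha$ by
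\[
(A\cdot\alpha)(x_1,\dots,x_k)=-\sum_i\alpha(x_1,\dots,Ax_i,\dots,x_k).
\]
We write $\iota_x$ for insertion of $x$ in the first argument and $\cyc$ for a cyclic sum over three variables.

\section{The torsion algebra}\label{s:tor}

We first reformulate the Malcev identity in the presence of an invariant form. We then construct a connection for which the torsion is parallel, and read off this identity from its curvature.

\subsection{Quadratic Malcev algebras}

\begin{defi}
A {\bf quadratic algebra} is a vector space $\m$ with a skew-symmetric bracket $[-,-]$ and a nondegenerate symmetric bilinear form $g$ such that $H(x,y,z):=g([x,y],z)$ is alternating. Put $J(x,y,z):=\cyc\,[[x,y],z]$. We call $\m$ a {\bf quadratic Malcev algebra} if
\begin{equation}\label{eq:malcev}
J(x,y,[x,z])=[J(x,y,z),x],\qquad x,y,z\in\m.
\end{equation}
\end{defi}

In a quadratic algebra each $\ad_x=[x,-]$ is skew-adjoint, and the orthogonal complement of an ideal is an ideal. A skew-adjoint map $A$ is a derivation exactly when $A\cdot H=0$. Set
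\[
\sigma(x,y,z,w):=g(J(x,y,z),w),\qquad D(x,y):=[\ad_x,\ad_y]+\ad_{[x,y]}.
\]

\begin{lem}\label{l:id}
In a quadratic algebra, $\sigma$ is alternating and
\begin{align}
\ad_z\cdot H&=-\iota_z\sigma,\label{eq:adH}\\
D(x,y)z&=2[[x,y],z]-J(x,y,z),\label{eq:D}\\
g(D(x,y)z,w)&=g(D(z,w)x,y).\label{eq:pair}
\end{align}
\end{lem}

\begin{proof}
We have $\sigma(x,y,z,w)=\cyc_{x,y,z}\,g([x,y],[z,w])$. This is skew in $x,y,z$ and vanishes for $w=z$, so it is alternating. The three terms of $-(\ad_z\cdot H)(x,y,w)$ are the three terms of $g(J(x,y,z),w)$, which gives \eqref{eq:adH}. Eq.~\eqref{eq:D} follows by expanding $D$. It gives $g(D(x,y)z,w)=2g([x,y],[z,w])-\sigma(x,y,z,w)$, hence \eqref{eq:pair}.
\end{proof}

\begin{pro}\label{p:crit}
For a quadratic algebra $\m$ the following are equivalent.
\begin{enumerate}
\item $\m$ is a Malcev algebra.
\item For each $x\in \m$, the trilinear form $f_x(y,z,w):=\sigma(x,[x,y],z,w)$ is alternating.
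\item $D(x,y)\cdot H=0$ for all $x,y\in\m$.
\end{enumerate}
\end{pro}

\begin{proof}
The form $f_x$ is skew in its last two arguments. Pairing \eqref{eq:malcev} with $w$ gives $-f_x(z,y,w)=f_x(w,y,z)$. Hence (a) and (b) are equivalent.

Put $E(x,y,u,z,w):=(D(x,y)\cdot H)(u,z,w)$. By \eqref{eq:adH},
\begin{equation}\label{eq:E}
D(x,y)\cdot H=-\ad_x\cdot\iota_y\sigma+\ad_y\cdot\iota_x\sigma-\iota_{[x,y]}\sigma .
\end{equation}
On $(x,z,w)$ the three terms take the values $f_x(z,y,w)-f_x(w,y,z)$, $f_x(y,z,w)$ and $f_x(y,z,w)$. Therefore
\[
E(x,y,x,z,w)=3f_x(y,z,w)-\cyc f_x(y,z,w).
\]
If $E=0$, then $f_x$ is cyclically invariant, and (b) follows.

Conversely, assume (b). Then $E$ vanishes for $u=x$. It is also skew in its first two and in its last three arguments, so it is alternating in all five. By \eqref{eq:E} and the formula for $\sigma$, it is a linear combination of terms obtained from $H([x,y],[u,z],w)$ by permuting the variables. Exchanging the pairs $(x,y)$ and $(u,z)$ is an even permutation that changes the sign of this term. So its alternation is zero, and $E=0$.
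\end{proof}

The {\bf nucleus} of $\m$ is $\Nuc(\m):=\{x:\iota_x\sigma=0\}$. Its orthogonal complement is the span of the elements $J(x,y,z)$.

\begin{lem}\label{l:nuc}
The nucleus of a quadratic Malcev algebra is an ideal and a Lie algebra.
\end{lem}

\begin{proof}
If $x\in\Nuc(\m)$, then $\ad_x$ is a derivation by \eqref{eq:adH}, so $D(x,y)=2\,\ad_{[x,y]}$. Proposition~\ref{p:crit} and \eqref{eq:adH} give $[x,y]\in\Nuc(\m)$. The map $J$ vanishes on the nucleus by definition.
\end{proof}

We will use two standard results on real Malcev algebras; see \cite{Ku77,Ku14}.
\begin{enumerate}[(M1)]
\item A simple Malcev algebra that is not a Lie algebra is the imaginary part of the octonions, of the split octonions or of the complex octonions, under the commutator. We write $\OO_0$ for the first. Each of the three is spanned by the values of $J$. Their nondegenerate invariant symmetric forms have index $0$, $3$ and $7$ respectively. The last two contain elements $x\ne0$ with $\ad_x$ nilpotent.
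\item A Malcev algebra $\m$ is the vector space direct sum of its solvable radical $\fr$ and a subalgebra $\fs$ that is a direct sum of simple algebras. Moreover $[\fr,\m]$ is contained in a nilpotent ideal of $\m$.
\end{enumerate}

\subsection{Skew pseudo-Hessian manifolds}

\begin{defi}
A {\bf skew pseudo-Hessian manifold} is a triple $(M,\nabla,g)$ satisfying \eqref{eq:three}. It is a {\bf skew Hessian manifold} if $g$ is Riemannian, and a {\bf Cartan-Schouten manifold} if $\nabla g=0$. Its {\bf torsion algebra} at $p$ is the quadratic algebra $(T_pM,-T_p,g_p)$.
\end{defi}

Thus $H$, $\sigma$, $\ad$ and $D$ become tensor fields on $M$. Put
\[
C(X,Y,Z):=(\nabla_Xg)(Y,Z)=:g(C_XY,Z).
\]
Since $\nabla$ is flat, there are local parallel frames, and $\{X,Y\}=[X,Y]$ for parallel fields $X,Y$.

\begin{rmk}\label{r:left}
For left-invariant data on a Lie group, write $x\circ y=\nabla_xy$ on the Lie algebra. Then $\{x,y\}=x\circ y-y\circ x+[x,y]$, and the last two conditions in \eqref{eq:three} read
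\begin{equation}\label{eq:inv}
\begin{aligned}
g(x\circ y,z)-g(x,y\circ z)&=g(y\circ x,z)-g(y,x\circ z),\\
g([x,y],z)&=g(x,[y,z]).
\end{aligned}
\end{equation}
So a generalized pseudo-Hessian Lie group in the sense of \cite{LBG} is a Lie group with a left-invariant skew pseudo-Hessian structure for which $\nabla T=0$.
\end{rmk}

\begin{pro}\label{p:dH}
On a skew pseudo-Hessian manifold,
\begin{equation}\label{eq:dH}
C_W\cdot H=0,\qquad \nabla_ZH=\tfrac13\,\iota_Z\sigma=-\tfrac13\,\ad_Z\cdot H .
\end{equation}
\end{pro}

\begin{proof}
Let $X,Y,Z,W$ be parallel. Applying $\{X,Y\}$ to the function $g(Z,W)$ gives
\[
X\,C(Y,Z,W)-Y\,C(X,Z,W)=C([X,Y],Z,W).
\]
The cyclic sum of the left side over $X,Y,Z$ vanishes, because $C$ is symmetric. Hence $\cyc\,C([X,Y],Z,W)=0$. This is the first identity.

Next, $\{\{X,Y\},Z\}=[[X,Y],Z]-\nabla_Z[X,Y]$. The Jacobi identity for vector fields therefore gives
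\begin{equation}\label{eq:bianchi}
\cyc\,\nabla_Z[X,Y]=J(X,Y,Z).
\end{equation}
Put $S(Z,X,Y,W):=(\nabla_ZH)(X,Y,W)=g(\nabla_Z[X,Y],W)+C(Z,[X,Y],W)$. By \eqref{eq:bianchi} and the first identity,
\[
\cyc_{X,Y,Z}\,S(Z,X,Y,W)=\sigma(X,Y,Z,W).
\]
The tensor $S$ is skew in its last three arguments. Setting $W=Z$ gives $S(Z,X,Y,Z)=0$, so $S$ is alternating and $3S=\sigma$. The last equality in \eqref{eq:dH} is \eqref{eq:adH}.
\end{proof}

Introduce the connections
\[
\nabla^0:=\nabla+\tfrac12C,\qquad \bn:=\nabla^0+\tfrac13\ad,\qquad \nabla^g:=\nabla^0+\tfrac12\ad .
\]
All three preserve $g$, and they have the same geodesics. Their torsions are $-[-,-]$, $-\frac13[-,-]$ and $0$. In particular $\nabla^g$ is the Levi-Civita connection. We denote their curvatures by $R^0$, $\bar R$ and $R^g$.

\begin{pro}\label{p:curv}
We have $\bn H=0$ and
\begin{align}
(\nabla^0_XC)_Y-(\nabla^0_YC)_X&=C_{[X,Y]},\label{eq:dC}\\
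\bar R(X,Y)&=-\tfrac14[C_X,C_Y]-\tfrac19D(X,Y),\label{eq:Rbar}\\
R^g(X,Y)&=-\tfrac14[C_X,C_Y]-\tfrac1{12}[\ad_X,\ad_Y]-\tfrac16\ad_{[X,Y]}.\label{eq:Rg}
\end{align}
\end{pro}

\begin{proof}
The equality $\bn H=0$ follows from \eqref{eq:dH}. Recall that if a connection $\nabla'$ has curvature $R'$ and torsion $T'$, then $\nabla'+A$ has curvature
\begin{equation}\label{eq:change}
R'(X,Y)+(\nabla'_XA)_Y-(\nabla'_YA)_X+A_{T'(X,Y)}+[A_X,A_Y].
\end{equation}
The connection $\nabla^0+\frac12C$ is the $g$-dual of $\nabla=\nabla^0-\frac12C$, so both are flat. Applying \eqref{eq:change} to both, and taking the difference and the sum, gives \eqref{eq:dC} and $R^0(X,Y)=-\frac14[C_X,C_Y]$.

Since $\ad$ is $\bn$-parallel, the curvature of $\bn+s\,\ad$ is
\begin{equation}\label{eq:family}
\bar R(X,Y)+s^2[\ad_X,\ad_Y]-\tfrac s3\,\ad_{[X,Y]}.
\end{equation}
The value $s=-\frac13$ gives $R^0=\bar R+\frac19D$, hence \eqref{eq:Rbar}. The value $s=\frac16$ then gives \eqref{eq:Rg}.
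\end{proof}

\begin{thm}\label{t:malcev}
The torsion algebra of a skew pseudo-Hessian manifold is a quadratic Malcev algebra. Up to isomorphism it is independent of the point.
\end{thm}

\begin{proof}
Parallel transport for $\bn$ preserves $g$ and $H$, which proves the second statement. It also gives $\bar R(X,Y)\cdot H=0$. By \eqref{eq:dH}, $[C_X,C_Y]\cdot H=0$. Hence $D(X,Y)\cdot H=0$ by \eqref{eq:Rbar}, and Proposition~\ref{p:crit} applies.
\end{proof}

\section{Cartan-Schouten manifolds in arbitrary signature}\label{s:cs}

We show that a Cartan-Schouten manifold is determined by its torsion algebra, and that every quadratic Malcev algebra occurs. We then give new examples and identify two situations in which only Lie groups and seven-spheres arise.

\subsection{The correspondence with quadratic Malcev algebras}
On a Cartan-Schouten manifold, $\nabla$, $\bn$ and $\nabla^g$ have the same geodesics. We call the manifold {\bf complete} if these are defined for all time. The following lemma is known \cite{DN,W}; we include its short proof.

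\begin{lem}\label{l:killing}
On a Cartan-Schouten manifold, parallel fields are Killing fields with constant inner products, and the metric is locally symmetric. Conversely, a frame of Killing fields with constant inner products is the parallel frame of a Cartan-Schouten structure.
\end{lem}

\begin{proof}
For fields $X,Y,Z$ in a frame with constant inner products,
\[
(\mathcal L_Xg)(Y,Z)=-g(\{X,Y\},Z)-g(Y,\{X,Z\}).
\]
So the frame is Killing if and only if the connection making it parallel has skew torsion.

Let $X$ be parallel and put $AY:=\nabla^g_YX$. Then $AX=0$, and $\nabla^g_YA=R^g(Y,X)$ because $X$ is Killing. Hence $\nabla^g_XA=0$, and differentiating $AX=0$ gives $R^g(-,X)X=-A^2$. Thus the Jacobi operator is parallel along the integral curves of $X$. Every geodesic is locally such a curve, so $\nabla^gR^g=0$.
\end{proof}

\begin{thm}\label{t:main}
For every quadratic Malcev algebra $\m$ there is a complete simply connected Cartan-Schouten manifold $\XX(\m)$ with torsion algebra $\m$. Moreover:
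\begin{enumerate}
\item Every Cartan-Schouten manifold with torsion algebra $\m$ is locally isomorphic to $\XX(\m)$. If it is complete and simply connected, it is isomorphic to $\XX(\m)$.
\item The automorphism group of $\XX(\m)$ is transitive, and its stabilizer is the group of isometric automorphisms of $\m$.
\item The torsion of $\XX(\m)$ is constant if and only if $\m$ is a Lie algebra.
\end{enumerate}
Consequently $\m\mapsto\XX(\m)$ is a bijection between isomorphism classes of quadratic Malcev algebras and of complete simply connected Cartan-Schouten manifolds. It takes orthogonal direct sums to products.
\end{thm}

\begin{proof}
\emph{Local existence.} Let $\h$ be the Lie algebra of skew-adjoint derivations of $\m$. It contains all $D(x,y)$ by Proposition~\ref{p:crit}. On $\h\oplus\m$ define a skew bracket by
\[
\{A,B\}=[A,B],\qquad \{A,x\}=Ax,\qquad \{x,y\}=\tfrac19D(x,y)+\tfrac13[x,y],
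\]
for $A,B\in\h$ and $x,y\in\m$. The Jacobi identity holds whenever one entry is in $\h$, because $\h$ acts by derivations. For $x,y,z\in\m$, the $\m$-component of the Jacobi sum is $\frac19(\cyc\,D(x,y)z+J(x,y,z))$, which vanishes by \eqref{eq:D}. The $\h$-component is $\frac1{27}\cyc\,D([x,y],z)$. By \eqref{eq:pair},
\[
\cyc\,g(D([x,y],z)u,v)=-\cyc\,g([x,y],D(u,v)z)=(D(u,v)\cdot H)(x,y,z)=0 .
\]
So $\h\oplus\m$ is a Lie algebra with a reductive decomposition.

Consider the associated local homogeneous space with its canonical connection $\bn$ \cite[Chapter X]{KN}. This connection has torsion $-\frac13[-,-]$ and curvature $-\frac19D$, and the $\h$-invariant tensors $g$ and $H$ extend to parallel tensors. Put $\nabla:=\bn-\frac13\ad$. It preserves $g$, has torsion $-[-,-]$, and is flat by \eqref{eq:family}. This is a Cartan-Schouten structure with torsion algebra $\m$.

\emph{Global existence.} By Lemma~\ref{l:killing} this structure is locally symmetric. So a small connected open subset embeds isometrically in a complete simply connected symmetric space $\XX(\m)$. Local Killing fields of such a space extend to global ones, which are real analytic. The extensions of a parallel frame therefore have constant inner products everywhere, and so form a global frame. Lemma~\ref{l:killing} makes $\XX(\m)$ a complete Cartan-Schouten manifold, with torsion algebra $\m$ by Theorem~\ref{t:malcev}.

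\emph{Uniqueness.} On any Cartan-Schouten manifold, $\bn$ has torsion $-\frac13[-,-]$ and curvature $-\frac19D$, and both are $\bn$-parallel by Proposition~\ref{p:curv}. An isometric isomorphism between torsion algebras at two points preserves these tensors. By \cite[Chapter VI, \S7]{KN}, it is the differential of a unique local $\bn$-affine isomorphism, which is global if both manifolds are complete and simply connected. This map preserves the parallel tensors $g$ and $H$, hence also $\nabla$. This proves (a) and (b).

Part (c) follows from \eqref{eq:dH}. The final statements follow from (a) and Theorem~\ref{t:malcev}.
\end{proof}

\subsection{Examples}

\begin{ex}\label{e:classical}
If $\m$ is a Lie algebra, then $\XX(\m)$ is its simply connected Lie group, with the bi-invariant metric and with the left-invariant fields parallel.

On the unit sphere $S^7\subset\OO$, the fields $X_a(p)=ap$, for $a\in\OO_0$, are Killing and have constant inner products. Since $\{X_a,X_b\}(1)=ba-ab$, the torsion algebra is isomorphic to $\OO_0$. Thus $\XX(\OO_0)=S^7$, with a nonzero multiple of the round metric. The same formulas in the split and complex octonions give the other two quadrics of \cite{W}.
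\end{ex}

The next two examples are not Lie algebras and have no simple non-Lie subalgebra. So their spaces $\XX(\m)$ are not products of the spaces in Example~\ref{e:classical}.

\begin{ex}\label{e:73}
Write $\OO=\HH\oplus\HH\ell$, and consider the subalgebra
\[
\m=\operatorname{Im}\HH\ \oplus\ t\,\HH\ell\ \oplus\ t^2\operatorname{Im}\HH
\]
of the Malcev algebra $\OO_0\otimes\RR[t]/(t^3)$. Let $g(a,b)$ be the coefficient of $t^2$ in the $\RR[t]$-bilinear extension of the inner product of $\OO_0$. This form is invariant and has signature $(7,3)$ on $\m$. The algebra is not a Lie algebra, because $J(i,j,t\ell)=tJ(i,j,\ell)\ne0$. Its quotient by the radical has dimension $3$.
\end{ex}

\begin{ex}\label{e:nil}
Let $U$ be a vector space, $E$ a Euclidean space and $\omega:\Lambda^2U\to E$ a linear map. Give $\m=U\oplus E\oplus U^*$ the orthogonal sum of the form on $E$ and the natural split form on $U\oplus U^*$. Let $H$ be the $3$-form with $H(u,u',e)=\langle\omega(u,u'),e\rangle$ and no other components. The resulting algebra is nilpotent, with $[\m,\m]\subset E\oplus U^*$. The form $\sigma$ is pulled back from $U=\m/(E\oplus U^*)$, where it equals
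\[
\cyc_{u_1,u_2,u_3}\langle\omega(u_1,u_2),\omega(u_3,u_4)\rangle .
\]
Hence all $f_x$ vanish, and $\m$ is Malcev by Proposition~\ref{p:crit}. It is not a Lie algebra if, for instance, $E=\RR$ and $\omega$ is a symplectic form on $\RR^4$.

For $\dim U=\dim E=n\ge4$, a generic $\omega$ has $\sigma\neq0$ and depends on $n^2(n-1)/2$ parameters. The orthogonal group of $\m$ has dimension $3n(3n-1)/2$. So for large $n$ there are continuous families of non-isomorphic Cartan-Schouten manifolds with nonconstant torsion.
\end{ex}

\subsection{Small index and closed manifolds}
Example~\ref{e:73} shows that the bound in the next theorem is sharp.

\begin{thm}\label{t:index}
A quadratic Malcev algebra of index at most $2$ is an orthogonal direct sum of a Lie algebra and copies of $\OO_0$. Hence a complete simply connected Cartan-Schouten manifold of index at most $2$ is a product of a Lie group with a bi-invariant metric and seven-spheres.
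\end{thm}

\begin{proof}
Replacing $g$ by $-g$ if necessary, assume that $g$ has at most two negative directions. We argue by induction on $\dim\m$. If $\m$ has a proper nonzero nondegenerate ideal, it splits as an orthogonal sum and we are done. If $\m$ is simple or one-dimensional, we use (M1).

In the remaining case $\m$ has a degenerate ideal $I'$, and $I=I'\cap I'^{\perp}$ is an isotropic ideal of dimension $1$ or $2$. Invariance of $g$ gives $[I,I^\perp]=0$. So $v\mapsto\iota_vH$ maps $I$ to $\Lambda^2(\m/I^\perp)^*$, which has smaller dimension. Thus $I$ contains a central vector $v\ne0$.

The ideal $v^\perp$ contains $[\m,\m]$, and $\m_0:=v^\perp/\RR v$ is a quadratic Malcev algebra with at most one negative direction. By induction, $\m_0=\fl\oplus\fo$, where $\fl$ is a Lie algebra and $\fo$ is a sum of copies of $\OO_0$.

\emph{Step 1: $\fo=0$.} Let $\hat\fl,\hat\fo\subset v^\perp$ be the preimages, so that $[\hat\fo,\hat\fl]\subset\RR v$. For $x,z\in\hat\fo$ and $w\in\hat\fl$ we have $J(x,w,z)=[[z,x],w]\in\RR v$. Then \eqref{eq:malcev} gives
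\[
[[[x,z],x],w]=J(x,w,[x,z])=[J(x,w,z),x]=0 .
\]
The elements $[[x,z],x]$ span $\hat\fo$ modulo $v$, so $[\hat\fo,\hat\fl]=0$. By (M2), $\hat\fo=\fo'\oplus\RR v$ for a subalgebra $\fo'\cong\fo$, which is nondegenerate.

Let $x\in\fo'$. The $2$-form $\iota_xH$ vanishes on $\fo'\times\fo'^\perp$, since $\fo'$ is a subalgebra. It vanishes on $\fo'^\perp\times\fo'^\perp$, since $\hat\fl$ lies in its kernel and has codimension one in $\fo'^\perp$. Hence $\fo'$ is a proper nondegenerate ideal, and so it is zero.

\emph{Step 2: $\sigma=0$.} Now $\m_0$ is a Lie algebra, so $\sigma$ vanishes on $v^\perp$. Also $\iota_v\sigma=0$. Choose $v^*\notin v^\perp$. The forms
\[
\omega(x,y):=H(x,y,v^*),\qquad \tau(x,y,z):=\sigma(x,y,z,v^*)
\]
on $v^\perp$ descend to $\m_0$, and it remains to show that $\tau=0$. We have
\begin{equation}\label{eq:tau}
\tau(x,y,z)=\cyc\,\omega([x,y],z).
\end{equation}
So $\tau$ is a Chevalley-Eilenberg coboundary of $\m_0$, and $d\tau=0$.

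For $x,y,w\in v^\perp$ we have $f_x(v^*,y,w)=0$, because $[x,v^*]\in v^\perp$. As $f_x$ is alternating, $\tau(x,[x,y],w)=0$. Hence $\tau([x,y],z,w)$ is alternating in all four variables. It is therefore a multiple of $d\tau$, and vanishes. Thus $\tau$ is zero whenever one argument lies in $\mathfrak d:=[\m_0,\m_0]$.

By \eqref{eq:tau}, $\tau$ is also zero whenever two arguments lie in the center $\fz=\mathfrak d^\perp$ of $\m_0$. The isotropic space $\fz\cap\mathfrak d$ has dimension at most one, so $\fz+\mathfrak d$ has codimension at most one. Therefore $\tau=0$.

The geometric statement follows from Theorem~\ref{t:main} and Example~\ref{e:classical}.
\end{proof}

\begin{thm}\label{t:closed}
Let $M$ be a closed pseudo-Riemannian manifold of any signature with a global frame of Killing fields having constant inner products. Then its universal cover, as a Cartan-Schouten manifold, is a product of a Lie group with a bi-invariant metric and seven-spheres with definite metrics.
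\end{thm}

\begin{proof}
Let $V$ be the span of the frame. Geodesics are integral curves of fields in $V$, so $M$ is complete. We regard $H$ as a bounded function $M\to\Lambda^3V^*$. Fix $p\in M$ and identify the torsion algebra $\m$ at $p$ with $V$.

Along the integral curve of $x\in V$ through $p$, Eq.~\eqref{eq:dH} reads $\dot H=\frac13\iota_x\sigma$. So $\iota_xH$, and with it $\ad_x$, is constant along the curve. Hence
\[
H(t)=\exp(-\tfrac t3\,\ad_x)\cdot H_p .
\]
If some power of the operator $\ad_x\cdot$ annihilates $H_p$, then $H(t)$ is a bounded polynomial, hence constant, and $x\in\Nuc(\m)$. This applies in two cases. The first is that $\ad_x$ is nilpotent. The second is that $[x,\m]\subset\Nuc(\m)$, since then $\ad_x\cdot\iota_x\sigma=0$.

Write $\m=\fs\oplus\fr$ as in (M2). By the first case, every nilpotent ideal lies in the nucleus. By (M2) and the second case, so does $\fr$. Write $\fs=\fl\oplus\fo$, where $\fl$ is the sum of the simple Lie ideals of $\fs$ and $\fo$ is the sum of the others. Since $J(\fl,\fs,\fs)=0$ and $\fr\subset\Nuc(\m)$, we get $\fl\subset\Nuc(\m)$. Thus the nucleus has codimension at most $\dim\fo$.

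By (M1), $\fo\subset\Nuc(\m)^\perp$. Comparing dimensions gives $\fo=\Nuc(\m)^\perp$ and $\Nuc(\m)=\fl\oplus\fr$. By Lemma~\ref{l:nuc}, $\m=\Nuc(\m)\oplus\fo$ is an orthogonal sum of ideals. Finally, $\fo$ contains no nonzero $x$ with $\ad_x$ nilpotent, so it is a sum of copies of $\OO_0$ by (M1). Now apply Theorem~\ref{t:main}.
\end{proof}

\section{Generalized Hessian manifolds and Lie groups}\label{s:hess}

We now allow $\nabla g\ne0$. We give the local form of structures with constant torsion, prove the splitting theorem for complete Riemannian metrics, and apply it to Lie groups and post-Lie algebras.

\subsection{Constant torsion}

\begin{thm}\label{t:const}
Let $N$ be a simply connected Lie group with a bi-invariant metric $g_0$, and let $\nabla$ make the left-invariant fields parallel. Let $\pi$ be the projection to the vector space $N/[N,N]$. For any smooth function $\varphi$ on an open subset of this space, $\nabla$ and
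\[
g=g_0+\pi^*\operatorname{Hess}\varphi
\]
form a skew pseudo-Hessian structure with constant torsion wherever $g$ is nondegenerate. Every skew pseudo-Hessian structure with constant torsion is locally of this form. In particular, $C$ vanishes whenever one argument is a bracket.
\end{thm}

\begin{proof}
The tensor $\pi^*\operatorname{Hess}\varphi$ vanishes on brackets and has symmetric covariant derivative. This proves the first statement.

Conversely, suppose $\nabla T=0$. Brackets of parallel fields are parallel, so these fields form a Lie algebra $\m$. We may thus identify a neighborhood of a point with a neighborhood of the identity in the simply connected group $N$ of $\m$. Differentiating $g([W,Y],Z)+g(Y,[W,Z])=0$ along $X$, with all fields parallel, gives
\[
C(X,[W,Y],Z)+C(X,Y,[W,Z])=0 .
\]
Let $c_i$ be the result of applying $\ad_W$ to the $i$-th argument of $C(X,Y,Z)$. By symmetry of $C$, $c_i+c_j=0$ for all $i\ne j$. Hence each $c_i$ is zero.

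Let $g_0$ be the bi-invariant metric that equals $g$ at the identity. Its difference with $g$ vanishes on $[\m,\m]$ and is locally constant along the fibers of $\pi$. So locally it is the pullback of a symmetric $2$-tensor on $N/[N,N]$ with symmetric derivative. Such a tensor is locally a Hessian.
\end{proof}

In indefinite signature the torsion need not be constant, even if the torsion algebra is a simple Lie algebra.

\begin{ex}\label{e:sl2}
Give $\mathrm{SL}_2(\RR)$ the bi-invariant metric with $g(e,f)=1$ and $g(h,h)=2$, where $e,h,f$ are the standard left-invariant fields. Let $u$ be a function with $eu=hu=0$, that is, a function on a circle. Let $\nabla$ make the frame
\[
X_1=e,\qquad X_2=h,\qquad X_3=f+ue
\]
parallel. The brackets $\{X_i,X_j\}$ agree with the pointwise brackets in $\mathfrak{sl}_2(\RR)$, so the torsion is skew. The only inner product that can vary is $g(X_3,X_3)=2u$, and it is constant along $X_1$ and $X_2$. Hence $C$ is symmetric. Since $[X_2,X_3]=-2X_3+4uX_1$, the torsion is constant only if $u$ is.
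\end{ex}

\subsection{Complete skew Hessian manifolds}
For complete Riemannian metrics, the deformations of Example~\ref{e:sl2} have no counterpart.

\begin{thm}\label{t:split}
Let $(M,\nabla,g)$ be a simply connected skew Hessian manifold with $g$ complete. Then $(M,\nabla,g)$ is isomorphic to a product
\[
\Omega\times K\times S^7\times\cdots\times S^7 .
\]
Here $\Omega$ is a convex domain with its flat torsion-free connection and a complete Hessian metric, and $K$ is a compact simply connected Lie group. The group and the spheres carry the structures of Example~\ref{e:classical}. Any factor may be absent.
\end{thm}

\begin{proof}
\emph{Step 1: the cubic form.} Let $\m$ be the torsion algebra at a point. Since $g$ is definite, $\m=\m_0\oplus\m_1\oplus\cdots\oplus\m_s$ orthogonally, with $\m_0$ the center and $\m_1,\dots,\m_s$ simple ideals. By Theorem~\ref{t:malcev} and (M1), each simple ideal is a compact simple Lie algebra or $\OO_0$. In both cases there is $c_i>0$ with
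\begin{equation}\label{eq:kill}
|\ad_x|^2=c_i\,g(x,x),\qquad x\in\m_i,
\end{equation}
where $|\cdot|$ is the Hilbert-Schmidt norm.

Put $S=C_w$ for some $w\in\m$. It is self-adjoint, and $S\cdot H=0$ by \eqref{eq:dH}. Let $x,y\in\m_i$ with $i\ge1$, and $z\in\m_j$ with $j\ne i$. Then $H(Sx,y,z)=H(x,Sy,z)=0$, so $g([x,y],Sz)=0$. Thus $S\m_j\perp\m_i$. By self-adjointness, $S$ preserves every summand. By symmetry, $C$ vanishes whenever two arguments lie in different summands.

For $i\ge1$, take an orthonormal basis $e_a$ of $\m_i$ with $Se_a=s_ae_a$. Then $(s_a+s_b+s_c)H_{abc}=0$. Multiplying by $H_{abc}$, summing, and using \eqref{eq:kill} gives
\begin{equation}\label{eq:tracefree}
\tr(C_w|_{\m_i})=0 .
\end{equation}

\emph{Step 2: the splitting.} The holonomy group of $\bn$ is connected and acts on $\m$ by automorphisms, so it preserves each $\m_i$. The resulting distributions are $\bn$-parallel. They consist of ideals, so they are also $\nabla^g$-parallel. By de Rham's theorem, $M=M_0\times\cdots\times M_s$ as a Riemannian manifold.

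The connection $\nabla=\nabla^g-\frac12C-\frac12\ad$ preserves the distributions. Along $M_j$ it agrees with $\nabla^g$ on the $i$-th distribution, for $i\ne j$. Let $X$ be a field lifted from $M_j$, and $Y,Z$ fields lifted from $M_i$. Then $\nabla_XZ=0$ and $\{X,Y\}=0$, so flatness gives $\nabla^g_X(\nabla_YZ)=0$. Hence $\nabla_YZ$ is lifted from $M_i$, and $\nabla$ is a product connection.

The factor $M_0$ is torsion-free, so it is a complete simply connected Hessian manifold. By the convexity theorem of Shima and Yagi \cite{SY}, it is a convex domain $\Omega$.

\emph{Step 3: the other factors.} We work on $M_i$ with $i\ge1$, and let $e_a$ be an orthonormal basis of a tangent space. By \eqref{eq:tracefree}, $\sum_aC_{e_a}e_a=0$. Taking the trace in \eqref{eq:Rg} therefore gives
\[
\operatorname{Ric}(y,y)=\tfrac14|C_y|^2+\tfrac14|\ad_y|^2\ge\tfrac14c_i\,g(y,y).
\]
By Myers' theorem, $M_i$ is compact.

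As $M_i$ is simply connected, it has a global $\nabla$-parallel frame. Let $Z$ be a parallel field and $u=g(Z,Z)$. Then $du(X)=C(X,Z,Z)$ and $\nabla^0_XZ=\frac12C_XZ$. The Laplacian can be computed with $\nabla^0$, which has the same geodesics as $\nabla^g$. Hence
\[
\Delta u=\sum_a(\nabla^0_{e_a}C)(e_a,Z,Z)+|C_Z|^2 .
\]
By \eqref{eq:dC}, the sum equals
\[
\sum_a(\nabla^0_ZC)(e_a,e_a,Z)-\tr(C_Z\,\ad_Z).
\]
The first term vanishes by \eqref{eq:tracefree}, and the second because $C_Z$ is self-adjoint and $\ad_Z$ is skew-adjoint. Thus $\Delta u=|C_Z|^2$, and integration over $M_i$ gives $C=0$.

So $M_i$ is a complete simply connected Cartan-Schouten manifold. By Theorem~\ref{t:main} and Example~\ref{e:classical}, it is a compact simple Lie group or $S^7$.
\end{proof}

\begin{cor}
A closed skew Hessian manifold has a finite cover that is a fiber bundle over a closed Hessian manifold, with fiber $K\times(S^7)^k$.
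\end{cor}

\begin{proof}
Write the universal cover as $\Omega\times Y$ with $Y=K\times(S^7)^k$. The deck group preserves the center of the torsion algebra, so it lies in $\operatorname{Aff}(\Omega)\times\operatorname{Isom}(Y)$. It is finitely generated and linear, so by Selberg's lemma it has a torsion-free subgroup $\Gamma$ of finite index. As $Y$ is compact, $\Gamma$ acts properly discontinuously on $\Omega$, hence freely. The required bundle is $\Gamma\backslash(\Omega\times Y)\to\Gamma\backslash\Omega$.
\end{proof}

\subsection{Generalized Hessian Lie groups and post-Lie algebras}
Let $K$ be a compact simply connected Lie group with Lie algebra $\fk$ and a bi-invariant Riemannian metric. The group $K\times K$ acts on it by $(a,b)k=akb^{-1}$, preserving the structure of Example~\ref{e:classical}. By Theorem~\ref{t:main}(b), its image is the identity component of the automorphism group.

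The complements of the diagonal in $\fk\oplus\fk$ are the spaces
\[
\fk_P=\{(Px+x,\,Px):x\in\fk\},\qquad P\in\operatorname{End}(\fk).
\]
Such a space is a subalgebra exactly when $P$ is a Rota-Baxter operator of weight one, that is,
\[
[Px,Py]=P([Px,y]+[x,Py]+[x,y]).
\]
In that case let $\iota:K_P\to K\times K$ be the homomorphism from the simply connected group of $\fk_P$. The orbit of the identity under $K_P$ is open. It is complete, being homogeneous, so it is all of $K$. The orbit map is then a covering of $K$, so $K_P$ acts simply transitively and is compact.

\begin{defi}
A {\bf generalized Hessian datum} consists of
\begin{enumerate}
\item a group $K$ as above and a Rota-Baxter operator $P$ of weight one on $\fk$;
\item a simply connected Hessian Lie group $R$, with an action of $K_P$ by group automorphisms preserving its Hessian structure;
\item a homomorphism $\chi:R\to K\times K$ such that $\chi(s(r))=\iota(s)\chi(r)\iota(s)^{-1}$ for $r\in R$ and $s\in K_P$.
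\end{enumerate}
\end{defi}

Given such a datum, $R\rtimes K_P$ acts simply transitively on $R\times K$ by
\begin{equation}\label{eq:action}
(r,s)\cdot(x,k)=\big(r\,s(x),\ \chi(r)\iota(s)k\big).
\end{equation}
The action preserves the product structure. So it makes $R\rtimes K_P$ a generalized Hessian Lie group.

\begin{thm}\label{t:group}
Every left-invariant skew Hessian structure on a simply connected Lie group $G$ has constant torsion and arises from a generalized Hessian datum.

In particular, $G$ admits a generalized Hessian structure if and only if it is a semidirect product of a simply connected Hessian Lie group and a compact simply connected group acting by automorphisms of the Hessian Lie group.
\end{thm}

\begin{proof}
A left-invariant Riemannian metric is complete, so $G\cong\Omega\times K\times(S^7)^k$ by Theorem~\ref{t:split}. Left translations preserve the center of the torsion algebra, the sum of its simple Lie ideals, and the sum of its other simple ideals. So $G$ acts diagonally on $\Omega$, $K$ and $(S^7)^k$.

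The stabilizer of a point of $\Omega\times K$ acts simply transitively on $(S^7)^k$. It is therefore a compact connected Lie group with vanishing real cohomology in degrees $1$ and $3$. Such a group is trivial. Hence $k=0$, and the torsion is constant.

The action on $K$ lifts to a homomorphism $G\to K\times K$. Let $G=R\rtimes S$ be a Levi decomposition. Suppose $S$ has a noncompact simple factor $S_1$. It acts trivially on $K$, hence freely on $\Omega$. Its image in the affine group is then a nontrivial linear simple Lie group, and so contains a circle. A compact group of affine automorphisms of a convex domain fixes the barycenter of an orbit. This contradicts freeness. So $S$ is compact.

For the same reason $S$ fixes a point of $\Omega$. Conjugating $S$, we may assume that this is the point $x_0$, where $(x_0,e)\in\Omega\times K$ corresponds to the identity of $G$. The stabilizer $G_{x_0}$ acts simply transitively on $K$, so it is compact. A simply connected solvable group has no nontrivial compact subgroup, so $G_{x_0}\cap R$ is trivial and $G_{x_0}=S$.

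Thus $R$ acts simply transitively on $\Omega$ and becomes a Hessian Lie group. Since $s(rx_0)=(srs^{-1})x_0$, conjugation by $S$ preserves its Hessian structure. As $S$ acts simply transitively on $K$, its Lie algebra maps isomorphically onto a complement of the diagonal in $\fk\oplus\fk$. Hence $S=K_P$ for a Rota-Baxter operator $P$. Taking for $\chi$ the restriction of $G\to K\times K$ to $R$, we recover \eqref{eq:action}.

For the remaining implication in the last statement, take $P=0$ and $\chi$ trivial.
\end{proof}

The structure of Hessian Lie groups was determined by Shima \cite{Sh}. So Theorem~\ref{t:group} shows that, for definite metrics, two known sources account for all generalized Hessian Lie groups: the torsion-free ones, and those induced by Rota-Baxter operators as in \cite{LBG}. We finish with the algebraic form of these results.

\begin{cor}\label{c:post}
Let $(A,\{-,-\})$ be a Lie algebra, and let $\circ$ be a product on $A$ whose left multiplications form a representation. Put $[x,y]=\{x,y\}-x\circ y+y\circ x$. Let $g$ be a nondegenerate symmetric bilinear form satisfying \eqref{eq:inv}.
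\begin{enumerate}
\item $(A,[-,-])$ is a Malcev algebra.
\item If $g$ is definite, then $(A,\circ,[-,-])$ is a post-Lie algebra, and it comes from a generalized Hessian datum.
\item If $(A,\circ,[-,-])$ is a post-Lie algebra, then $g(x\circ y,z)+g(y,x\circ z)$ vanishes whenever one of $x,y,z$ lies in $[A,A]$. In particular, if $[A,A]=A$, all left multiplications are skew-adjoint.
\end{enumerate}
\end{cor}

\begin{proof}
By Remark~\ref{r:left}, the data define a left-invariant skew pseudo-Hessian structure on the simply connected group of $(A,\{-,-\})$, with $C(x,y,z)=-g(x\circ y,z)-g(y,x\circ z)$. The condition $\nabla T=0$ says that the left multiplications are derivations of $[-,-]$, and it implies the Jacobi identity by \eqref{eq:bianchi}. So it holds exactly when $(A,\circ,[-,-])$ is a post-Lie algebra. The three statements now follow from Theorems~\ref{t:malcev}, \ref{t:group} and~\ref{t:const} respectively, after replacing $g$ by $-g$ in (b) if necessary.
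\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} I. Agricola and T. Friedrich, A note on flat metric connections with antisymmetric torsion, \emph{Differential Geom. Appl.} 28 (2010), 480--487.

\bibitem{AB} H. Albuquerque and S. Benayadi, Quadratic Malcev superalgebras, \emph{J. Pure Appl. Algebra} 187 (2004), 19--45.

\bibitem{CP} M. Cahen and M. Parker, Parall\'elismes absolus des vari\'et\'es lorentziennes, \emph{Ann. Inst. Fourier} 27 (1977), 251--266.

\bibitem{CS} \'E. Cartan and J. A. Schouten, On Riemannian geometries admitting an absolute parallelism, \emph{Proc. Akad. Wetensch. Amsterdam} 29 (1926), 933--946.

\bibitem{DN} J. E. D'Atri and H. K. Nickerson, The existence of special orthonormal frames, \emph{J. Differential Geom.} 2 (1968), 393--409.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vols. I and II, Interscience, 1963 and 1969.

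\bibitem{Ku71} E. N. Kuzmin, The connection between Mal'cev algebras and analytic Moufang loops, \emph{Algebra i Logika} 10 (1971), 3--22.

\bibitem{Ku77} E. N. Kuzmin, Levi's theorem for Mal'cev algebras, \emph{Algebra i Logika} 16 (1977), 424--431.

\bibitem{Ku14} E. N. Kuzmin, Structure and representations of finite dimensional Malcev algebras, \emph{Quasigroups Related Systems} 22 (2014), 97--132.

\bibitem{Lo} O. Loos, \"Uber eine Beziehung zwischen Malcev-Algebren und Lie-Tripelsystemen, \emph{Pacific J. Math.} 18 (1966), 553--562.

\bibitem{LBG} D. Lu, C. Bai and L. Guo, A bialgebra theory of post-Lie algebras via Manin triples and generalized Hessian Lie groups, arXiv preprint, February 2025.

\bibitem{MR} A. Medina and P. Revoy, Alg\`ebres de Lie et produit scalaire invariant, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 18 (1985), 553--561.

\bibitem{Sa} A. A. Sagle, Malcev algebras, \emph{Trans. Amer. Math. Soc.} 101 (1961), 426--458.

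\bibitem{Sh} H. Shima, Homogeneous Hessian manifolds, \emph{Ann. Inst. Fourier} 30 (1980), 91--128.

\bibitem{SY} H. Shima and K. Yagi, Geometry of Hessian manifolds, \emph{Differential Geom. Appl.} 7 (1997), 277--290.

\bibitem{W} J. A. Wolf, On the geometry and classification of absolute parallelisms. I, II, \emph{J. Differential Geom.} 6 (1972), 317--342; 7 (1972), 19--44.

\bibitem{Ya} K. Yamaguti, On the theory of Malcev algebras, \emph{Kumamoto J. Sci. Ser. A} 6 (1963), 9--45.

\end{thebibliography}

\end{document}
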